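\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title[\bf A gap in subdegree growth rates]{\bf A gap in the subdegree growth rates of infinite primitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20 B 15, 05 C 25}


\begin{abstract}
The subdegrees of a transitive permutation group are the lengths of the orbits of a point stabiliser. If $G$ is an infinite primitive group and all of its subdegrees are finite, then listing them from the smallest upwards, with multiplicity, produces a sequence $1 = m_0 \leq m_1 \leq \cdots$. This sequence grows exponentially when $G$ is distance-transitive, and Smith conjectured that it does so in no other case.

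In this paper the conjecture is proved: if $G$ is not distance-transitive then $m_r^{1/r} \rightarrow 1$. The best possible bound, $m_r \leq C^{\sqrt{r}}$, is obtained if some orbital graph of $G$ has an automorphism with an infinite orbit, or has a cycle space generated by cycles of bounded length. Whether a hypothesis of this kind is needed is left open.

The proof rests on a theorem about locally finite vertex-transitive graphs: if such a graph has one end, then the number of orbits of a vertex stabiliser on the sphere of radius $r$ tends to infinity with $r$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a transitive group of permutations of an infinite set $\Omega$, and $\alpha$ is a chosen element of $\Omega$. We write $\beta^g$ for the image of $\beta$ under $g$, we write $G_\beta$ for the stabiliser of a point or tuple $\beta$, and we write $G_{(\Sigma)}$ for the pointwise stabiliser of a set $\Sigma$. The group $G$ is {\it primitive} if it preserves no equivalence relation on $\Omega$ other than the two obvious ones.

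The orbits of $G_\alpha$ are the {\it suborbits} of $G$, and their cardinalities are its {\it subdegrees}. Suborbits correspond bijectively to orbits of $G$ on ordered pairs. Following Smith \cite{smith:growth}, we call $G$ {\it locally finite} if every subdegree is finite. In this case let $m_r$ be the least integer $M$ such that at least $r+1$ suborbits have cardinality at most $M$. The sequence $1 = m_0 \leq m_1 \leq \cdots$ is the {\it lower subdegree sequence} of $G$.

Our graphs are undirected and simple. An {\it orbital graph} of $G$ has vertex set $\Omega$ and edge set $\{\beta, \gamma\}^G$, for some distinct $\beta, \gamma \in \Omega$. If $G$ is primitive and locally finite then all its orbital graphs are connected and locally finite. In a connected graph, $d$ denotes distance, and $S_r(\beta)$ and $B_r(\beta)$ denote the sphere and the ball of radius $r$ about $\beta$. When $G$ acts on the graph, we let $n_r$ be the number of suborbits in $S_r(\alpha)$, and put $N_r := n_0 + \cdots + n_r$. An automorphism $g$ is {\it elliptic} if all orbits of $\langle g \rangle$ are finite. In a connected locally finite graph, a non-elliptic automorphism has only infinite orbits. A group of automorphisms is {\it closed} if it contains every automorphism that is a pointwise limit of its elements.

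A {\it ray} is a one-way infinite path. Two rays belong to the same {\it end} if no finite set of vertices separates a tail of one from a tail of the other. A {\it lobe} of a graph is a maximal $2$-connected subgraph, or an edge lying in no cycle. For $m \geq 2$ and $t \geq 1$, let $\Gamma(m, K_{t+1})$ be the connected graph whose lobes are complete graphs on $t+1$ vertices, and in which every vertex lies in $m$ lobes.

The action of $G$ on a graph is {\it distance-transitive} if $n_r = 1$ for all $r$. We call a locally finite primitive group distance-transitive if it acts in this way on one of its orbital graphs. The graphs that occur are known.

\begin{thm} {\normalfont(Macpherson \cite{macpherson}, Ivanov \cite{ivanov})} \label{thm:macpherson}
Every infinite connected locally finite graph that admits a distance-transitive action is isomorphic to some $\Gamma(m, K_{t+1})$. \qed
\end{thm}

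Distance-transitive primitive groups have exponentially growing subdegrees, and Adeleke and Neumann \cite[Remark 29.8]{adeleke&neumann} asked whether their rates of growth are extremal. Smith \cite{smith:growth} took up this question. He showed that $n_r \geq 2$ for all large $r$ in a one-ended orbital graph, and deduced that a locally finite primitive group which is not distance-transitive satisfies
\[ \liminf_{r \rightarrow \infty} m_r^{1/r} \leq \sqrt{2m_1 - 1} \]
\cite[Theorems 4.8 and 4.10]{smith:growth}. For groups with more than one end he obtained a polynomial bound. He conjectured that exponential growth forces distance-transitivity, and that it forces $2^{\aleph_0}$ ends \cite[Conjectures 4.12 and 5.3]{smith:growth}. Subdegrees have since been studied through double-coset zeta functions, by Castellano, Chinello and Weigel \cite{ccw} and, for groups acting on trees, by Marchionna \cite{marchionna}. We know of no later improvement to Smith's bound for one-ended groups.

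In this paper we prove both conjectures, and find the optimal bound under mild further hypotheses. Say that a graph is {\it generated by short cycles} if, for some integer $w$, each of its cycles is the sum modulo $2$ of finitely many cycles of length at most $w$.

\begin{thm} \label{thm:main}
Let $G$ be an infinite locally finite primitive group that is not distance-transitive, and let $(m_r)$ be its lower subdegree sequence.
\begin{enumerate}
\item[(i)] We have $\lim_{r \rightarrow \infty} m_r^{1/r} = 1$.
\item[(ii)] If some orbital graph of $G$ has a non-elliptic automorphism, or is generated by short cycles, then there is a constant $C$ such that $m_r \leq C^{\sqrt{r}}$ for all $r$.
\end{enumerate}
\end{thm}

The order of growth in (ii) is attained (Example~\ref{ex:wreath}). We have not been able to remove the extra hypothesis from (ii), although we know of no group with infinite point stabilisers that fails to satisfy it. When the stabilisers are finite, $(m_r)$ is of course bounded.

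The main step does not require primitivity.

\begin{thm} \label{thm:graphs}
Let $G$ be a closed vertex-transitive group of automorphisms of an infinite connected locally finite graph $\Gamma$.
\begin{enumerate}
\item[(i)] Either $n_r \rightarrow \infty$, or $(n_r)$ is bounded. In the latter case $\Gamma$ has at least two ends, and if it has more than two then $G$ permutes them $2$-transitively.
\item[(ii)] If $n_r \rightarrow \infty$ and $G$ contains a non-elliptic element, then there is a constant $c > 0$ such that $n_r \geq cr$ for all $r$.
\end{enumerate}
\end{thm}

The arguments of Macpherson and Smith depend on the monotonicity of intersection numbers, and so on having just one suborbit in a sphere. We proceed differently. If infinitely many spheres contain boundedly many suborbits, then a limiting argument produces a non-elliptic element. To such an element we attach a set of vertices $D$. If there are vertices arbitrarily far from $D$, then distance from a part of $D$ distinguishes linearly many suborbits in every sphere. If there are not, then $\Gamma$ has a finite cut with two infinite sides.

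The construction of $D$ uses the first step of Willis's tidying procedure \cite{willis}, in the graph-theoretic form given to it by M\"oller \cite{moller}. The second alternative is akin to the tree representation theorem of Baumgartner and Willis \cite{baumgartner&willis}. A different criterion for the existence of more than one end, in terms of compact subgroups, is due to Caprace, Marquis and Reid \cite{cmr}. Other borrowed ideas are credited where they appear.

\section{Examples and constructions}

\subsection{Distance-transitive groups and wreath products}

\begin{example} \label{ex:dt}
Suppose a primitive group $G$ acts distance-transitively on $\Gamma(m, K_{t+1})$. Then $t \geq 2$, because trees are bipartite, so the graph has $2^{\aleph_0}$ ends. Put $q := (m-1)t$. The subdegrees are $a_0 = 1$ and $a_r = mtq^{r-1}$ for $r \geq 1$. Hence $m_r = a_r$, and $q^r \leq a_r \leq 2q^r$. For all $m, t \geq 2$ the full automorphism group of $\Gamma(m, K_{t+1})$ is such a group \cite{jung&watkins}.
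\end{example}

The next group appears in \cite[Example 3.6]{smith:growth} as an instance of growth that is neither polynomial nor exponential. We need its exact order of growth.

\begin{example} \label{ex:wreath}
Fix $m, t \geq 2$ and let $G := \aut \Gamma(m, K_{t+1}) \Wr \sym(2)$, in its product action. This group is primitive and locally finite, with one end \cite[Theorem 2.5]{smith:growth}, so it is not distance-transitive. The Cartesian square of $\Gamma(m, K_{t+1})$ is an orbital graph of $G$. It has non-elliptic automorphisms, and is generated by cycles of length at most four.

There is one suborbit for each pair of integers $0 \leq i \leq j$. It lies in $S_{i+j}(\alpha)$ and has cardinality $a_i a_j$ or $2 a_i a_j$. Thus
\[ n_k = \lfloor k/2 \rfloor + 1, \qquad N_k = \lfloor (k+2)^2/4 \rfloor, \]
and each suborbit in $S_k(\alpha)$ has cardinality between $q^k$ and $8q^k$. If $k$ is least such that $N_k > r$, it follows that $q^k \leq m_r \leq 8q^k$. Since $k = 2\sqrt{r} + O(1)$, the ratio $m_r / q^{2\sqrt{r}}$ is bounded away from zero and infinity.

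The orders of growth in Theorem~\ref{thm:main}(ii) and Theorem~\ref{thm:graphs}(ii) therefore cannot be improved.
\end{example}

\subsection{Descendant sets} \label{section:descendants}

From here to the end of Section~\ref{section:ends}, $\Gamma$ is an infinite connected locally finite graph on $\Omega$, and $G$ is a transitive subgroup of $\aut \Gamma$. Note that the pointwise stabiliser of a finite set containing $\beta$ has finite index in $G_\beta$.

Suppose $g \in G$ is non-elliptic. Put $\alpha_i := \alpha^{g^i}$ for $i \in \mathbb{Z}$, and $\ell(n) := d(\alpha_0, \alpha_n)$. The vertices $\alpha_i$ are distinct, so $\ell(n) \rightarrow \infty$ as $n \rightarrow \infty$.

For $k \geq 0$, let $p_k$ be the length of the orbit of $\alpha_1$ under the pointwise stabiliser of $\{\alpha_{-k}, \ldots, \alpha_0\}$. These positive integers form a non-increasing sequence, so we may fix $K$ such that $p_k = p_K$ for all $k \geq K$. Define
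\[ \sigma_i := (\alpha_{i-K}, \ldots, \alpha_i). \]
We call the tuples in $\sigma_0^G$ {\it frames}, and the last entry of a frame its {\it head}. A {\it chain} of length $n$ is a sequence of $n+1$ frames in which each consecutive pair lies in $(\sigma_0, \sigma_1)^G$. For example, $(\sigma_i, \sigma_{i+1}, \ldots, \sigma_{i+n})$ is a chain. The following lemma is due in substance to Willis and M\"oller \cite{willis, moller}.

\begin{lemma} \label{lemma:chains}
For each $n \geq 0$, the group $G$ is transitive on the chains of length $n$.
\end{lemma}

\begin{proof}
This is clear when $n = 0$. The frames that may follow $\sigma_0$ in a chain form the orbit of $\sigma_1$ under $G_{\sigma_0}$, which has length $p_K$. The subgroup fixing each of $\sigma_{-n}, \ldots, \sigma_0$ moves $\sigma_1$ to $p_{K+n} = p_K$ different frames, so it is transitive on this orbit. Given a chain of length $n+1$, we may by induction map its first $n+1$ terms to $\sigma_{-n}, \ldots, \sigma_0$. We may then map its last term to $\sigma_1$ while fixing the others.
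\end{proof}

The {\it descendant set} $D(\tau)$ of a frame $\tau$ consists of the heads of all frames that occur in chains beginning at $\tau$. Clearly $D(\tau^h) = D(\tau)^h$ for $h \in G$, and $D(\tau') \subseteq D(\tau)$ if there is a chain from $\tau$ to $\tau'$. Put
\[ D_i := D(\sigma_i), \qquad D := \bigcup_{i \in \mathbb{Z}} D_i. \]
Then $D_{i+1} = D_i^g \subseteq D_i$ and $D^g = D$.

\begin{lemma} \label{lemma:descendants}
If $j \leq i$ and $\gamma \in D_i$, then $\gamma = \alpha_n^h$ for some $n \geq i$ and some $h \in G$ fixing each of $\sigma_j, \ldots, \sigma_i$. Consequently $d(\alpha_0, D_i) \rightarrow \infty$ as $i \rightarrow \infty$.
\end{lemma}

\begin{proof}
Take a chain from $\sigma_i$ to a frame with head $\gamma$, and prefix it with $\sigma_j, \ldots, \sigma_{i-1}$. By Lemma~\ref{lemma:chains} the result is the image of a chain $(\sigma_j, \ldots, \sigma_n)$ under some $h \in G$. This proves the first statement. Taking $j = 0$ shows that, for $i \geq 0$, each vertex of $D_i$ is at distance $\ell(n)$ from $\alpha_0$ for some $n \geq i$.
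\end{proof}

\section{Enumeration and growth}

\subsection{From suborbits to subdegrees}

If $H$ is a subgroup of index $e$ in a permutation group, then each orbit of the group is a union of at most $e$ orbits of $H$. We shall mostly use this in the following form.

\begin{lemma} \label{lemma:index}
If $H$ has finite index in $G_\alpha$, and some $H$-invariant function takes at least $v$ values on $S_r(\alpha)$, then $n_r \geq v / |G_\alpha : H|$. \qed
\end{lemma}

Lower bounds on the number of suborbits give upper bounds on the subdegrees.

\begin{lemma} \label{lemma:convert}
Let $s$ be the valency of $\Gamma$. If $N_k > r$ then $m_r \leq s^k$. In particular:
\begin{enumerate}
\item[(i)] if $n_k \rightarrow \infty$, then $m_r^{1/r} \rightarrow 1$;
\item[(ii)] if $n_k \geq ck$ for some $c > 0$ and all $k$, then $m_r \leq C^{\sqrt{r}}$ for some $C$ and all $r$.
\end{enumerate}
\end{lemma}

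\begin{proof}
Each of the $N_k$ suborbits in $B_k(\alpha)$ lies in a sphere of cardinality at most $s^k$, whence the first statement.

For (i), fix $M \geq 1$. Then $N_k > Mk$ for all large $k$. Taking $k = \lceil r/M \rceil$ gives $\limsup m_r^{1/r} \leq s^{1/M}$, and $M$ was arbitrary. For (ii), we have $N_k > ck^2/2$, so we may take $k = \lceil \sqrt{2r/c} \, \rceil$.
\end{proof}

\subsection{Spheres containing few suborbits}

Since $\Gamma$ is connected and locally finite, a diagonal argument shows that any sequence of automorphisms which all agree at one vertex has a subsequence converging pointwise to an automorphism. We combine this with a Busemann function. Such functions are used in a similar spirit, for graphs of linear growth, by Tointon and Yadin \cite{tointon&yadin}.

\begin{lemma} \label{lemma:pigeonhole}
If $G$ is closed and $n_r$ does not tend to infinity, then $G$ contains a non-elliptic element.
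\end{lemma}

\begin{proof}
Choose a geodesic ray $\xi_0, \xi_1, \ldots$ in $\Gamma$. For each vertex $\beta$, the integers $d(\beta, \xi_n) - n$ are non-increasing in $n$ and bounded below by $-d(\beta, \xi_0)$. They are therefore eventually constant; call their final value $b(\beta)$.

There is an integer $M$ such that $n_r \leq M$ for infinitely many $r$. For each such $r$, two of the $M+1$ pairs $(\xi_i, \xi_{i+r})$ with $0 \leq i \leq M$ lie in the same orbit of $G$. Hence there are fixed indices $i < j$ and, for infinitely many $r$, elements $g_r \in G$ with
\[ (\xi_i, \xi_{i+r})^{g_r} = (\xi_j, \xi_{j+r}). \]
Some subsequence of $(g_r)$ converges to an element $g \in G$. Given $\beta \in \Omega$, for all large $r$ in this subsequence we have $\beta^g = \beta^{g_r}$, and
\[ b(\beta^g) + j + r = d(\beta^{g_r}, \xi_{j+r}) = d(\beta, \xi_{i+r}) = b(\beta) + i + r. \]
Thus $g$ decreases $b$ by $j - i > 0$ at every vertex, and so has no finite orbit.
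\end{proof}

\section{Suborbit growth and ends of graphs} \label{section:ends}

We recall some standard facts about ends. An end {\it lies in} a set of vertices $X$ if each of its rays has a tail in $X$. A sequence of vertices {\it converges} to an end $\omega$ if, for each finite set $\Phi$, almost all its terms are in the component of $\Gamma \setminus \Phi$ in which $\omega$ lies. A sequence that leaves every finite set, and whose consecutive terms are a bounded distance apart, converges to an end. The vertices and ends together form a compact space. In this space each vertex is isolated, and if only finitely many edges leave $X$, then $X$ together with the ends lying in it is an open set.

\subsection{Non-elliptic elements}

In the next three lemmas $g \in G$ is non-elliptic, and the notation is that of Section~\ref{section:descendants}. There are two cases, according to whether or not distance from $D$ is bounded.

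\begin{lemma} \label{lemma:sparse}
If $d(\beta, D)$ is unbounded as $\beta$ ranges over $\Omega$, then there is a constant $c > 0$ such that $n_r \geq cr$ for all $r$.
\end{lemma}

\begin{proof}
Put $L := \ell(1)$, and fix integers $0 \leq j \leq r$. Distance from $D$ changes by at most one along an edge, so there are vertices $\beta \in \Omega$ and $\gamma \in D$ with $d(\beta, D) = d(\beta, \gamma) = j$. There is a chain from some $\sigma_i$ to a frame $\tau_0$ with head $\gamma$. Prefixing it with $\ldots, \sigma_{i-2}, \sigma_{i-1}$ gives an infinite chain $\ldots, \tau_2, \tau_1, \tau_0$. For every $n$ we have $\gamma \in D(\tau_n) \subseteq D$, and therefore
\[ d(\beta, D(\tau_n)) = j. \]

Let $\gamma_n$ be the head of $\tau_n$. The distance $d(\beta, \gamma_n)$ equals $j$ when $n = 0$, changes by at most $L$ at each step, and tends to infinity. Hence $r \leq d(\beta, \gamma_n) \leq r + L - 1$ for some $n$. Choose $h \in G$ with $\tau_n^h = \sigma_0$. Then
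\[ r \leq d(\beta^h, \alpha) \leq r + L - 1 \quad \text{and} \quad d(\beta^h, D_0) = j. \]
Following a geodesic from $\beta^h$ towards $\alpha$, we reach a vertex of $S_r(\alpha)$ whose distance from $D_0$ differs from $j$ by at most $L - 1$.

This holds for each $j \in \{0, \ldots, r\}$, so distance from $D_0$ takes at least $(r+1)/(2L-1)$ values on $S_r(\alpha)$. This function is invariant under $G_{\sigma_0}$, and the result follows from Lemma~\ref{lemma:index}.
\end{proof}

Suppose now that every vertex is within distance $J$ of $D$. Let $X_i$ be the set of vertices within distance $J$ of $D_i$. Then $X_{i+1} = X_i^g \subseteq X_i$, and the union of the sets $X_i$ is $\Omega$. Let $\omega^+$ and $\omega^-$ be the ends to which $\alpha_n$ and $\alpha_{-n}$ converge as $n \rightarrow \infty$.

\begin{lemma} \label{lemma:dense}
If every vertex is within distance $J$ of $D$, then the following hold.
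\begin{enumerate}
\item[(i)] Only finitely many edges leave $X_0$. The end $\omega^+$ lies in $X_0$, and $\omega^-$ lies in its complement.
\item[(ii)] The number of orbits of $G_{\sigma_0}$ on $X_0 \cap S_r(\alpha)$ is bounded independently of $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The finite set $D \cap B_{2J+1}(\alpha_0)$ is contained in $D_{-I}$ for some $I \geq 0$. Applying $g^n$ gives
\begin{equation} \label{eq:depth}
D \cap B_{2J+1}(\alpha_n) \subseteq D_{n-I} \quad \text{for all } n.
\end{equation}
Let $F$ be the union of the $G_{\sigma_0}$-orbits of the vertices $\alpha_n$ with $0 \leq n < I$. This is a finite set. We claim that if $\gamma \in D_0 \setminus F$ and $\gamma' \in D$ satisfy $d(\gamma, \gamma') \leq 2J+1$, then $\gamma' \in D_0$.

Choose $j \leq 0$ with $\gamma' \in D_j$. By Lemma~\ref{lemma:descendants}, $\gamma = \alpha_n^h$ for some $n \geq 0$ and some $h \in G$ fixing $\sigma_j, \ldots, \sigma_0$. As $\gamma \notin F$, we have $n \geq I$. The element $h$ preserves both $D_j$ and $D_0$. Thus the image of $\gamma'$ under $h^{-1}$ lies in $D \cap B_{2J+1}(\alpha_n)$, and so by (\ref{eq:depth}) it lies in $D_{n-I} \subseteq D_0$. Hence $\gamma' \in D_0$, as claimed.

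Now suppose $\beta \in X_0$ is adjacent to $\beta' \notin X_0$. Choose $\gamma \in D_0$ within distance $J$ of $\beta$, and $\gamma' \in D$ within distance $J$ of $\beta'$. Then $\gamma' \notin D_0$, so the claim forces $\gamma \in F$. Therefore $\beta$ is within distance $J$ of $F$, and only finitely many edges leave $X_0$. We have $\alpha_n \in X_0$ for all $n \geq 0$, while $d(\alpha_{-n}, D_0) = d(\alpha_0, D_n) \rightarrow \infty$ by Lemma~\ref{lemma:descendants}. This proves (i).

By (i) there is a constant $A$ such that, for every $i$,
\begin{equation} \label{eq:cut}
\text{each path from $X_i$ to its complement meets $B_A(\alpha_i)$.}
\end{equation}
There is also an integer $R$ such that $\alpha_0 \notin X_n$ for $n \geq R$, whereas $\alpha_{n+k} \in X_n$ for all $k \geq 0$. Applying (\ref{eq:cut}) to a geodesic from $\alpha_{n+k}$ to $\alpha_0$, we obtain
\[ \ell(n+k) \geq \ell(n) + \ell(k) - 2A \quad \text{for } n \geq R \text{ and } k \geq 0. \]
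For such $n$ and $k$, the equality $\ell(n+k) = \ell(n)$ implies $\ell(k) \leq 2A$, and this holds for only finitely many $k$. So there is a uniform bound on the number of integers $n \geq 0$ at which $\ell$ takes any given value.

By Lemma~\ref{lemma:descendants}, each orbit of $G_{\sigma_0}$ on $X_0 \cap S_r(\alpha)$ meets a ball $B_J(\alpha_n)$ with $n \geq 0$ and $|\ell(n) - r| \leq J$. The number of vertices in these balls is bounded independently of $r$, which proves (ii).
\end{proof}

\begin{lemma} \label{lemma:transitive_on_ends}
If $G$ is closed and every vertex is within distance $J$ of $D$, then the stabiliser of $\omega^-$ in $G$ is transitive on the remaining ends of $\Gamma$.
\end{lemma}

\begin{proof}
Take a ray belonging to an end $\omega \neq \omega^-$. Its first vertex lies in $X_i$ for all sufficiently negative $i$. If it left each of these sets $X_i$, then by (\ref{eq:cut}) it would meet $B_A(\alpha_i)$ for all sufficiently negative $i$, and so would belong to $\omega^-$. Hence the ray, say $\beta_1, \beta_2, \ldots$, is contained in some $X_i$.

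By Lemma~\ref{lemma:descendants}, for each $k$ there are an integer $t_k \geq i$ and an element $h_k \in G$ fixing $\sigma_{i-k}, \ldots, \sigma_i$ such that
\[ \beta_k \in B_J(\alpha_{t_k})^{h_k}. \]
Since $d(\alpha_i, \beta_k) \leq \ell(t_k - i) + J$, we have $t_k \rightarrow \infty$. Pass to a subsequence along which $h_k$ converges to some $h \in G$. Then $h$ fixes $\alpha_j$ for all $j \leq i$, and so fixes $\omega^-$.

Let $\Phi$ be a finite non-empty set of vertices, and let $Y$ be the component of $\Gamma \setminus \Phi$ in which $\omega^+$ lies. For large $k$ in our subsequence, $h_k$ agrees with $h$ on $\Phi$ and on all its neighbours, so $Y^{h_k} = Y^h$. Moreover $B_J(\alpha_{t_k}) \subseteq Y$, whence $\beta_k \in Y^h$. Therefore $\omega$ lies in $Y^h$. As $\Phi$ was arbitrary, $\omega = (\omega^+)^h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
By Lemma~\ref{lemma:pigeonhole}, it is enough to prove the following. If $G$ contains a non-elliptic element $g$, and there is no $c > 0$ with $n_r \geq cr$ for all $r$, then $(n_r)$ is bounded and the ends are as described in (i).

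In this situation Lemma~\ref{lemma:sparse} shows that Lemmas~\ref{lemma:dense} and~\ref{lemma:transitive_on_ends} apply to both $g$ and $g^{-1}$. So $\omega^+ \neq \omega^-$, and the stabiliser of either of these ends is transitive on all the other ends. If there is a third end, it follows that $G$ is transitive on the ends, and hence $2$-transitive.

Let $X^+$ and $X^-$ be the sets $X_0$ constructed from $g$ and from $g^{-1}$ respectively. Then $\omega^+$ lies in $X^+$ and $\omega^-$ lies in $X^-$, so every end lies in an image of $X^+$ or of $X^-$ under $G$. By compactness, finitely many of these images cover all but finitely many vertices. It therefore suffices to show that each image $X = (X^{\pm})^h$ meets a bounded number of the suborbits in $S_r(\alpha)$.

The set $X \cap S_r(\alpha)$ is contained in the union of the spheres about $\alpha^h$ whose radii differ from $r$ by at most $d(\alpha, \alpha^h)$. By Lemma~\ref{lemma:dense}(ii) it meets a bounded number of orbits of the stabiliser $H$ of a certain frame, which does not depend on $r$. Each of these orbits is a union of at most $|H : H_\alpha|$ orbits of $H_\alpha$. This index is finite and $H_\alpha \leq G_\alpha$, so the proof is complete.
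\end{proof}

\subsection{Graphs generated by short cycles}

For primitive groups there is a second route to a linear bound, which needs no non-elliptic element. We use the following observation of Babson and Benjamini \cite{babson&benjamini}; the short proof follows the method of Tim\'ar \cite{timar}.

\begin{lemma} \label{lemma:cutset}
Suppose $\Gamma$ is generated by cycles of length at most $w$. Let $Y$ be a set of vertices such that $Y$ and its complement both induce connected subgraphs, and let $\Pi$ be the set of edges leaving $Y$. Then any two edges of $\Pi$ are joined by a sequence of edges of $\Pi$ in which consecutive terms lie on a common cycle of length at most $w$.
\end{lemma}

\begin{proof}
Partition $\Pi$ into non-empty sets $\Pi_1$ and $\Pi_2$. We must show that some cycle of length at most $w$ meets both. As $Y$ and its complement are connected, there is a cycle containing exactly one edge from each of $\Pi_1$ and $\Pi_2$. Write it as a sum of cycles of length at most $w$. One of the summands contains an odd number of edges of $\Pi_1$. Like every cycle, it contains an even number of edges of $\Pi$, so it also meets $\Pi_2$.
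\end{proof}

The next proof begins by following ball stabilisers along a ray, in the manner of Trofimov's tracks \cite{trofimov}.

\begin{thm} \label{thm:short_cycles}
Suppose $G$ is primitive and $G_\alpha$ is infinite. If $\Gamma$ has one end and is generated by short cycles, then there is a constant $c > 0$ such that $n_r \geq cr$ for all $r$.
\end{thm}

\begin{proof}
Let $k \geq 0$. The group $G_{(B_k(\alpha))}$ has finite index in $G_\alpha$, so it is non-trivial. It cannot fix $B_{k+1}(\alpha)$ pointwise. For otherwise, by transitivity, any element fixing a ball of radius $k$ pointwise would do the same to each ball of radius $k$ with an adjacent centre, and so would be the identity. After conjugating, we obtain a vertex $\gamma_k \in S_{k+1}(\alpha)$ and an element $u_k \in G$ that fixes $B_k(\gamma_k)$ pointwise and moves $\alpha$.

Choose a geodesic from $\alpha$ to $\gamma_k$. Its second vertex is fixed by $u_k$, so $\alpha^{u_k} \in B_2(\alpha)$. Passing to a subsequence, we may assume that $\alpha^{u_k}$ is the same vertex $\alpha' \neq \alpha$ for all $k$, and that the chosen geodesics converge to a geodesic ray $\alpha = \xi_0, \xi_1, \ldots$. For each $r \geq 1$, the ball $B_{r-1}(\xi_r)$ is contained in $B_k(\gamma_k)$ for all large $k$ in the subsequence. Its vertices are then fixed by $u_k$, and so are equidistant from $\alpha$ and $\alpha'$. Hence the set
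\[ Z := \{ \beta \in \Omega \mid d(\beta, \alpha) \neq d(\beta, \alpha') \} \]
satisfies $d(\xi_r, Z) \geq r$ for all $r$.

We claim that $Z$ contains a ray starting at $\alpha$ or $\alpha'$. Call two vertices equivalent if all but finitely many vertices are equidistant from them. This is a $G$-invariant equivalence relation under which $\xi_0$ and $\xi_1$ are inequivalent. By primitivity it is trivial, and so $Z$ is infinite. Thus either infinitely many vertices are nearer to $\alpha$ than to $\alpha'$, or the reverse holds. If $\beta$ is nearer to $\alpha$ than to $\alpha'$, then so is every vertex on a geodesic from $\alpha$ to $\beta$; similarly with $\alpha$ and $\alpha'$ exchanged. Hence $Z$ contains an infinite connected set that includes $\alpha$ or $\alpha'$, and the claim follows.

Fix $r \geq 3$ and let $Y$ be the unique infinite component of $\Gamma \setminus B_{r-1}(\alpha)$. Its complement is connected, and each edge leaving $Y$ joins a vertex of $Y \cap S_r(\alpha)$ to a vertex of $S_{r-1}(\alpha)$. One such edge is $\{\xi_r, \xi_{r-1}\}$. The ray in $Z$ begins outside $Y$ and has a tail in $Y$, so it too contains such an edge.

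Let $\Gamma$ be generated by cycles of length at most $w$. By Lemma~\ref{lemma:cutset} there is a sequence of vertices of $S_r(\alpha)$, running from $\xi_r$ to a vertex of $Z$, whose consecutive terms are at distance at most $w$. Along this sequence the distance from $Z$ falls from at least $r$ to zero in steps of size at most $w$, so it takes at least $r/w$ values. This function is invariant under $G_{(\alpha, \alpha')}$, and the result follows from Lemma~\ref{lemma:index}.
\end{proof}

\section{Subdegree growth and group structure}

It remains to deal with primitive groups having more than one end. Their structure is described by the following theorem.

\begin{thm} {\normalfont(\cite[Theorem 3.11]{smith:orbital})} \label{thm:connectivity1}
Let $G$ be an infinite locally finite primitive group, some orbital graph of which has more than one end. Then $G$ has an orbital graph with a cut vertex, in which each lobe has at least three vertices and is permuted primitively by its setwise stabiliser. \qed
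\end{thm}

The next lemma is part of \cite[Theorem 4.9]{smith:growth}. The count made there is of orbits of the full automorphism group of the graph. Since $G$ need not act distance-transitively even when this larger group does, we give a proof that counts the orbits of $G$ itself.

\begin{lemma} \label{lemma:many_ends}
If $G$ is as in Theorem~\ref{thm:connectivity1} and is not distance-transitive, then $(m_r)$ is bounded above by a polynomial in $r$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph given by Theorem~\ref{thm:connectivity1}. Each vertex lies in at least two lobes. As $G$ is transitive on edges, it is transitive on lobes, and hence on the pairs consisting of a lobe and one of its vertices.

A {\it $k$-route} is a sequence of vertices $(\gamma_0, \ldots, \gamma_k)$ in which consecutive terms are distinct and lie in a common lobe, and no three consecutive terms lie in a common lobe. Routes correspond to paths in the tree that records the incidence of vertices and lobes, so any two vertices are joined by exactly one route. Call two routes equivalent if they lie in the same orbit of $G$. Inequivalent routes starting at $\alpha$ then finish in different suborbits.

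Suppose that, for every $k$, all $k$-routes are equivalent. Taking $k = 1$ shows that the lobes are complete. Routes are then the same as geodesics, and $G$ is distance-transitive, contrary to hypothesis. So let $k \geq 1$ be least such that there are inequivalent $k$-routes $P_0$ and $P_1$. Let $W$ be the greatest distance between consecutive terms of $P_0$ or of $P_1$.

Given $\epsilon \in \{0, 1\}$, any route with at least $k$ terms can be extended by one vertex so that its last $k+1$ terms are equivalent to $P_\epsilon$. When $k \geq 2$ this holds because all $(k-1)$-routes are equivalent. When $k = 1$, map the first vertex of $P_\epsilon$ to the last vertex of the route, and the lobe of $P_\epsilon$ to a lobe not yet used by the route.

Starting from a $(k-1)$-route at $\alpha$ and extending it $n$ times in this way, we obtain $2^n$ pairwise inequivalent routes. They all finish within distance $W(n+k-1)$ of $\alpha$, so $N_{W(n+k-1)} \geq 2^n$. If $s$ is the valency of $\Gamma$ and $r \geq 1$, we may take $n = \lfloor \log_2 r \rfloor + 1$ and apply Lemma~\ref{lemma:convert} to get $m_r \leq s^{W(k + \log_2 r)}$.
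\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If some orbital graph of $G$ has more than one end, then both statements follow from Lemma~\ref{lemma:many_ends}. So suppose every orbital graph has one end.

Let $\Gamma$ be any orbital graph. The group $\aut \Gamma$ is closed and transitive, and in each sphere $G$ has at least as many suborbits as $\aut \Gamma$. Applying Theorem~\ref{thm:graphs}(i) to $\aut \Gamma$ gives $n_r \rightarrow \infty$ for both groups. Part (i) now follows from Lemma~\ref{lemma:convert}(i).

For (ii) we may assume $G_\alpha$ is infinite, since otherwise $m_r \leq |G_\alpha|$ for all $r$. If $\Gamma$ has a non-elliptic automorphism, apply Theorem~\ref{thm:graphs}(ii) to $\aut \Gamma$. If $\Gamma$ is generated by short cycles, apply Theorem~\ref{thm:short_cycles} to $G$. In either case $G$ satisfies $n_r \geq cr$ for some $c > 0$ and all $r$, and Lemma~\ref{lemma:convert}(ii) completes the proof.
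\end{proof}

Combining Theorem~\ref{thm:main}(i) with Theorem~\ref{thm:macpherson} and Example~\ref{ex:dt}, we obtain Smith's two conjectures in a stronger form.

\begin{cor}
If $G$ is an infinite locally finite primitive group, then the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is distance-transitive;
\item[(ii)] the lower subdegree sequence of $G$ grows exponentially;
\item[(iii)] $\limsup_{r \rightarrow \infty} m_r^{1/r} > 1$.
\end{enumerate}
When these hold, the orbital graphs of $G$ have $2^{\aleph_0}$ ends. \qed
\end{cor}

Smith also asked whether there are gaps in the range of possible growth rates. Among the groups covered by Theorem~\ref{thm:main}(ii) there is one, and Examples~\ref{ex:dt} and~\ref{ex:wreath} mark its two boundaries: either $\log m_r$ has order $r$, or it is $O(\sqrt{r})$. We expect this gap to persist in general.

\begin{conjecture}
If $G$ is an infinite locally finite primitive group that is not distance-transitive, then $m_r \leq C^{\sqrt{r}}$ for some constant $C$ and all $r$.
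\end{conjecture}

A counterexample would have one end and infinite point stabilisers. Every automorphism of each of its orbital graphs would be elliptic, and none of these graphs would be generated by short cycles. For such a group, if one exists, our arguments give $m_r^{1/r} \rightarrow 1$ but no explicit rate, because Lemma~\ref{lemma:pigeonhole} is proved by compactness.

\end{document}
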